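\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Sym}{\mathrm{Sym}(\Omega)}
\newcommand{\Se}{\mathrm{Self}(\Omega)}
\newcommand{\En}{\mathrm{End}_K(V)}
\newcommand{\cd}[1]{\mathrm{card}(#1)}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp bounds and amalgamation in the embedding theorems
of de~Bruijn and Bergman}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega$ be a set of infinite cardinality $\kappa$, and $V$ a vector
space with basis $\Omega$ over a field $K$.
Extending work of de~Bruijn, Bergman proved that $\Sym$, $\Se$ and $\En$
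contain the values at $2^\kappa$ of a large class of functors, and that each
contains a coproduct of $2^\kappa$ copies of itself.
We strengthen both theorems.

For $\En$, we raise the cardinal in the first theorem to
$\cd{K}^\kappa$, the largest possible value, for all multigraded functors.
If $K$ is perfect, then for every nonconstant functor generated by copies of
an algebra of dimension $\leq\kappa$ the exact bound is either $2^\kappa$ or
$\cd{K}^\kappa$.
Both occur, and over imperfect fields so do intermediate values.

In the second theorem we allow an arbitrary subalgebra $B$ to be amalgamated,
and show that if two copies can be embedded, then so can the largest possible
number.
This happens for all closed subgroups of $\Sym$, all groups of units of $\Se$
with compact point stabilizers, and all division subalgebras of $\En$.
For countable $\Omega$ we determine all subgroups of $\Sym$ and all
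subalgebras of $\En$ for which an embedding exists, and all those for which
it can be taken to fix $B$.
We also show that the second theorem has no analog in subvarieties.
\end{abstract}

\section{Notation, and summary of results.}\label{S.intro}

We fix an infinite set $\Omega$, a field $K$, and a $K$-vector space $V$
having $\Omega$ as a basis, and we put
\[
\kappa=\cd{\Omega},\qquad \mu=\cd{K}^\kappa .
\]
The group $\Sym$ of permutations of $\Omega$ and the monoid $\Se$ of its
self-maps have $2^\kappa$ elements, while $\En$ has $\mu$.
By the Erd\H{o}s--Kaplansky theorem \cite[p.~247]{J}, $\mu$ is also the
dimension of $K^\kappa$.
Our $K$-algebras are associative with $1$, homomorphisms preserve $1$,
actions are on the left, and $n=\{0,\dots,n-1\}$.
Sets of maps carry the function topology, that is, the topology of pointwise
convergence with discrete target.

Call a group or monoid \emph{embeddable} if it acts faithfully on a set of
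cardinality $\leq\kappa$, and a $K$-algebra embeddable if it has a faithful
module of dimension $\leq\kappa$.
Except for the zero algebra, this means that it embeds in $\Sym$, $\Se$ or
$\En$ respectively.
The property passes to direct products of $\leq\kappa$ factors, and to tensor
products of two $K$-algebras.
Our functors are defined on the category of nonempty sets.
A functor $F$ is \emph{finitary} if each $F(I)$ is the union of the images of
the maps $F(n)\to F(I)$ induced by maps $n\to I$ with $n$ finite.

Our starting point is the following pair of results of Bergman
\cite[Theorems~3.2 and~4.2]{B07}, whose group cases go back to
de~Bruijn~\cite{dB}.
\begin{equation}\label{x.funct}
\parbox{.85\textwidth}{If $F$ is a finitary functor to groups, monoids or
$K$-algebras, and $F(\aleph_0)$ has cardinality (for $K$-algebras, dimension)
$\leq\kappa$, then $F(2^\kappa)$ is embeddable.}
\end{equation}
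\begin{equation}\label{x.cP}
\parbox{.85\textwidth}{The coproduct of $2^\kappa$ copies of $\Sym$, of $\Se$,
or of $\En$ is embeddable.}
\end{equation}
(There are lattice versions too, the second due to Wehrung~\cite{W}; we
shall not consider these.)
For $\En$, Bergman raised the cardinal in~\eqref{x.cP} to $\mu$, and asked
for which other functors one can pass $2^\kappa$ when $K$ is large
\cite[Question~10.4 and the remarks after it]{B07}.
He also asked whether~\eqref{x.cP} persists in subvarieties
\cite[Question~4.3]{B07}, and whether it persists when a subalgebra $B$ is
amalgamated, in particular a group of units of $\Se$ or a division subalgebra
of $\En$ \cite[Question~4.4]{B07}.
The last question calls for an embedding \emph{over} $B$, i.e., one that is
the identity on $B$.
In~\cite{B09} he showed by example that such an embedding need not exist for
groups or monoids, and left the question open under further hypotheses
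on~$B$.

In \S\ref{S.graded} we prove~\eqref{x.funct} with $\mu$ in place of
$2^\kappa$ for multigraded functors.
These include, for infinite $K$, the coproducts of copies of a connected
graded algebra in any variety.
In \S\ref{S.gap} we consider functors generated by copies of $F(1)$, and show
that over a perfect field the exact bound is always $2^\kappa$ or $\mu$
(Theorem~\ref{T.gap}).

Theorem~\ref{T.general} extends~\eqref{x.cP} to amalgamated coproducts,
under a hypothesis that is necessary as well as sufficient.
In \S\S\ref{S.End}--\ref{S.Self} we make this hypothesis explicit for
subalgebras of $\En$, subgroups of $\Sym$, and groups of units of $\Se$.
The conditions found are sufficient for every $\Omega$, and necessary when
$\Omega$ is countable.
For countable $\Omega$, Theorems~\ref{T.End} and~\ref{T.over} also decide
exactly when the embedding can be made over $B$, for $\En$ and $\Sym$.
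Finally, \S\ref{S.var} answers the question on subvarieties in the negative,
and lists what we have not settled.

\section{Multigraded functors.}\label{S.graded}

The proof of~\eqref{x.funct} uses $\kappa$ maps from the index set to finite
sets $n$, and these cannot separate more than $2^\kappa$ indices.
Over a field there is another possibility.
We may send an index $j$ to all $k\in n$ at once, with weights $\Gamma_k(j)$
that annihilate one another and depend polynomially on $j$.
This will respect any relation that is homogeneous in each index.

\begin{definition}
A functor $F$ to $K$-algebras is \emph{multigraded} if each $F(I)$ has an
algebra grading by the additive monoid of finitely supported functions
$D:I\to\omega$, such that for $z$ homogeneous of degree $D$ and $g:I\to I'$,
the element $F(g)z$ depends only on the restriction of $g$ to $\supp(D)$.
\end{definition}

Examples are the commutative algebras with generators $x_i$ and relations
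$x_i^2=0$, and the algebras with generators $x_{ij}$ and relations
$x_{ij}x_{jk}=x_{jk}x_{ij}$.
In both, the degree of a monomial counts the occurrences of each subscript.

To obtain the weights, let $n,r,N$ be positive integers, and form $n$
polynomials
\[
\Gamma_k(t)=\sum_{|e|\leq N}u_{k,e}\,t^e\qquad(k\in n)
\]
in an $r$-tuple $t$ of variables, with indeterminate coefficients.
Let $R_{n,r,N}$ be the commutative $K$-algebra generated by the $u_{k,e}$,
subject to
\begin{equation}\label{x.orth}
\Gamma_k(t)\,\Gamma_l(t)=0\qquad(k\neq l,\ t\in K^r).
\end{equation}
It has countable dimension.
We describe linear functionals on it by partially symmetric polynomials
vanishing on diagonals, a device used for current algebras by Stoyanovsky and
Feigin~\cite{SF}.

\begin{lemma}\label{L.psi}
Let $c_k$ $(k\in n)$ be distinct points of $K^r$, and $d_k$ $(k\in n)$ natural
numbers.
For all large $N$, there is a linear functional $\psi$ on $R_{n,r,N}$ such that
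$\psi(\Gamma_{k_1}(c_{l_1})\cdots\Gamma_{k_m}(c_{l_m}))\neq0$ if and only if
the list $(k_1,l_1),\dots,(k_m,l_m)$ consists of exactly $d_k$ copies of
$(k,k)$ for each $k$, and nothing else.
\end{lemma}
\begin{proof}
Choose polynomials $\ell_k$ with $\ell_k(c_l)=\delta_{kl}$, and for $k<l$
choose linear forms $\ell_{kl}$ with $\ell_{kl}(c_k-c_l)\neq0$.
Take an $r$-tuple of variables $t_{k,a}$ for each $k\in n$ and $a\in d_k$, and
put
\[
P=\prod_{k,a}\ell_k(t_{k,a})\ \prod_{k<l}\ \prod_{a,b}
\ell_{kl}(t_{k,a}-t_{l,b}).
\]
Let $N\geq\deg P$.
On the polynomial ring in the $u_{k,e}$, let $\psi$ send
$\prod_{k,a}u_{k,e(k,a)}$ to the coefficient of $\prod_{k,a}t_{k,a}^{e(k,a)}$
in $P$, and send all monomials not of this form to $0$.
This is well defined, since for each $k$ the polynomial $P$ is symmetric in
the $t_{k,a}$.
Applying $\psi$ coefficientwise, we have
$\psi(\prod_{k,a}\Gamma_k(t_{k,a}))=P$.

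If $k\neq l$ and $d_k,d_l>0$, the substitution $t_{k,0}=t_{l,0}=t\in K^r$
kills $P$.
Comparing coefficients in the remaining variables, we find that $\psi$ kills
the product of $\Gamma_k(t)\Gamma_l(t)$ with every monomial of complementary
degree.
It kills the other multiples of the elements~\eqref{x.orth} by monomials for
reasons of degree.
So $\psi$ is defined on $R_{n,r,N}$.
Finally, when the $t_{k,a}$ are given values among the $c_l$, the value of $P$
is nonzero just when $t_{k,a}=c_k$ for all $k$ and $a$.
\end{proof}

\begin{theorem}[{\rm cf.~\cite[Theorems~3.1 and~3.2]{B07}}]\label{T.graded}
If $F$ is multigraded, then $F(\mu)$ embeds in a direct product of $\kappa$
algebras of the form $F(n)\otimes_K R_{n,r,N}$.
Hence if $F(n)$ is embeddable for every finite $n$, so is $F(\mu)$.
\end{theorem}
\begin{proof}
We use the index set $J=K^\kappa$.
Let $s\subseteq\kappa$ be a set of $r$ elements, and for $j\in J$ write
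$\Gamma_k(j)$ for $\Gamma_k(j|_s)\in R_{n,r,N}$.
Define a linear map $h_{n,s,N}:F(J)\to F(n)\otimes R_{n,r,N}$ by sending each
homogeneous element $z$ of degree $D$ to
\[
\sum_{g:\,\supp(D)\to n}F(g)z\ \otimes
\prod_{j\in\supp(D)}\Gamma_{g(j)}(j)^{D(j)},
\]
where in forming $F(g)$ we extend $g$ to $J$ in any way.
When two such sums are multiplied, the term indexed by $(g,g')$ vanishes
by~\eqref{x.orth} unless $g$ and $g'$ agree where both are defined.
The surviving terms correspond to the maps on the union of the two supports.
Thus $h_{n,s,N}$ is an algebra homomorphism.

There are $\kappa$ of these homomorphisms, and we must show that they have no
common kernel.
Let $z=\sum z_D$ be the homogeneous decomposition of a nonzero element, say
with $z_{D_0}\neq0$.
Take $n>0$ and distinct $c_0,\dots,c_{n-1}\in J$ that include the supports of
all the $D$ occurring, and take $s\neq\emptyset$ so that the $c_k|_s$ are
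distinct.
Let $N$ and $\psi$ be given by Lemma~\ref{L.psi} for these points and
$d_k=D_0(c_k)$.
Then $(1\otimes\psi)\,h_{n,s,N}(z)$ is a nonzero scalar multiple of
$F(g)z_{D_0}$, where $g(c_k)=k$.
That element is nonzero, since the homomorphism induced by $k\mapsto c_k$
carries it back to $z_{D_0}$.
\end{proof}

\begin{corollary}\label{C.graded}
Let $\V$ be a nontrivial variety of $K$-algebras, and let
$A=K\oplus A_1\oplus A_2\oplus\cdots$ be a graded algebra in $\V$ of dimension
$\leq\kappa$.
Then $\En$ contains the coproduct in $\V$ of $\mu$ copies of $A$.
It also contains the free algebra of rank $\mu$ in $\V$.
\end{corollary}
\begin{proof}
For finite $K$ we have $\mu=2^\kappa$, and~\eqref{x.funct} applies.
Let $K$ be infinite.
The group $(K^\times)^I$ acts on the $I$-fold coproduct, the element $(c_i)$
multiplying the $i$th copy of $A_d$ by $c_i^d$.
Products of homogeneous elements are eigenvectors, and distinct multidegrees
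give distinct characters.
So the coproduct functor is multigraded.
The same argument applies to the free algebra functor.
\end{proof}

\section{Over a perfect field, the bound is $2^\kappa$ or $\mu$.}\label{S.gap}

In this section $F$ is a functor to $K$-algebras such that
\begin{equation}\label{x.gen}
\parbox{.85\textwidth}{$\dim F(1)\leq\kappa$, and each $F(I)$ is generated by
the images of $F(1)$ under the homomorphisms induced by the maps $1\to I$.}
\end{equation}
These functors are the analogs of the ones de~Bruijn considered; see
\cite[\S3]{B07}.
They include the coproducts, in any variety, of copies of an algebra of
dimension $\leq\kappa$.
For $x\in F(1)$ and $i\in I$, we write $x_i$ for the corresponding element of
$F(I)$.
Since injections of nonempty sets have left inverses, $F$ preserves
injections, and $F(I)$ is the directed union of the $F(I_0)$ with $I_0$ finite.

We shall see that more than $2^\kappa$ copies of $F(1)$ fit into $\En$ only if
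they can be made to vary in an irreducible algebraic family.

\begin{definition}
A \emph{generic family} for $F$ consists of a commutative $K$-algebra $R$ of
dimension $\leq\kappa$, all of whose tensor powers over $K$ are integral
domains, and an $R$-linear action of $F(1)$ on $R\otimes V$, such that for each
$n>0$ the $n$ induced actions of $F(1)$ on $R^{\otimes n}\otimes V$ extend to a
faithful action of $F(n)$.
\end{definition}

\begin{lemma}\label{L.family}
If $F(I)$ is embeddable for some $I$ with $\cd{I}>2^\kappa$, then $F$ has a
generic family.
\end{lemma}
\begin{proof}
We may assume that $F(I)$ is nonzero and acts faithfully on $V$.
For $x$ in a fixed basis of $F(1)$, let $r^x_{qp}(i)$ $(p,q\in\Omega)$ be the
matrix entries of $x_i$.
The set $\{(x,q,p)\mid r^x_{qp}(i)\neq0\}$ takes at most $2^\kappa$ values as
$i$ varies.
So, shrinking $I$ while keeping $\cd{I}>2^\kappa$, we may assume that it is
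constant.
Each matrix of functions $(r^x_{qp})$ then has only finitely many nonzero
entries in each column.
For $Z\subseteq I$, let $R_Z\subseteq K^Z$ be the algebra generated by the
restrictions of these functions.
It has dimension $\leq\kappa$.

We claim that $R_Z$ is a domain for some infinite $Z$.
Suppose not, and build a binary tree of subsets $Z_\eta$ of $I$, starting with
$I$ and taking intersections at limit levels.
If $Z_\eta$ is finite, stop.
Otherwise choose $r_0,r_1\in R_I$ whose restrictions to $Z_\eta$ are nonzero
but have product zero, and let $Z_{\eta0}$, $Z_{\eta1}$ be their zero sets in
$Z_\eta$.
These two sets cover $Z_\eta$, so each $i\in I$ follows some branch until that
branch stops.
Along a branch, the ideals of $R_I$ consisting of the functions vanishing on
$Z_\eta$ increase strictly, so the branch stops before level $\kappa^+$.
There are only $2^\kappa$ binary sequences of length $<\kappa^+$.
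Hence $I$ is a union of at most $2^\kappa$ finite sets, a contradiction.

Let $R=R_Z$ be as in the claim.
If $R'$ is a domain over $K$, so is $R\otimes R'$.
Indeed, suppose $f=\sum f_a\otimes e_a$ and $g=\sum g_b\otimes e_b$ have
product zero, where $(e_a)$ is a basis of $R'$.
At each point of $Z$ one of $f$, $g$ vanishes.
So $f_ag_b=0$ for all $a,b$, whence $f=0$ or $g=0$.
Thus all tensor powers of $R$ are domains.

For $k\in n$, associate to the symbol $x_k$ the matrix $(r^x_{qp})$, with its
entries placed in the $k$th factor of $R^{\otimes n}\subseteq K^{Z^n}$.
Evaluation at $g\in Z^n$ turns this into the matrix of $x_{g(k)}$.
So a noncommutative polynomial in the $x_k$ gives the zero matrix if and only
if the element of $F(n)$ that it represents is killed by $F(g)$ for every
$g:n\to Z$.
As some such $g$ is injective, this holds if and only if that element is zero.
We thus have the required faithful actions.
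\end{proof}

To go in the other direction we need many points of the family.
There may be few points with values in $K$, so we use infinitesimal arcs.
Let $p$ be the characteristic of $K$ if that is positive, and $1$ otherwise.
Write $K[Y]^*$ for the polynomial algebra on a set $Y$, with $p^e$th roots of
the variables adjoined for all $e$.

\begin{lemma}\label{L.arcs}
Let $K$ be infinite and perfect.

\textup{(i)} If $\cd{Y}\leq\mu$, then $K[Y]^*$ embeds in the algebra
$K^\kappa$.

\textup{(ii)} Let $R$ be a commutative $K$-algebra of dimension $\leq\kappa$
whose tensor powers are domains, and let $\cd{J}=\mu$.
Then $R^{\otimes J}$ embeds in a direct product of $\kappa$ commutative
$K$-algebras of dimension $\leq\kappa$.
\end{lemma}
\begin{proof}
(i) Take $\mu$ linearly independent linear forms on $\bigoplus_\kappa K$.
Restrict them to the set of vectors with coordinates in a fixed countably
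infinite subset of $K$ containing $0$; this set has cardinality $\kappa$.
The restrictions are algebraically independent.
For any finitely many of the forms remain independent on some finite set of
coordinates, and a nonzero polynomial does not vanish on a product of infinite
sets.
So $K[Y]$ embeds in $K^\kappa$.
Since elements of $K^\kappa$ have unique $p$th roots, this extends to an
embedding of $K[Y]^*$.

(ii) Let $L$ be an algebraic closure of the field of fractions of $R$, and let
$(y_a)$ be a transcendence basis of $L$ over $K$ contained in $R$.
For a commutative algebra $P$, write
$P\{\eps\}=\bigcup_e P[[\eps^{1/p^e}]]$.
With new variables $t_a$, consider the $K$-algebra homomorphism
\[
K[(y_a)]\to L[(t_a)][[\eps]],\qquad y_a\mapsto y_a+\eps t_a .
\]
It sends nonzero elements to units, so it extends to $K((y_a))$.
By Hensel's lemma it extends to the separable closure of this field in $L$,
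uniquely if we require it to be the inclusion modulo $\eps$.
Extracting $p$-power roots, we get a homomorphism
$\tau:L\to(L\otimes K[(t_a)]^*)\{\eps\}$.
The elements of $L$ that occur as coefficients in the images of a basis of $R$
generate a subalgebra $R'\subseteq L$ of dimension $\leq\kappa$.

Now use a separate family of variables $t_{j,a}$ for each $j\in J$, and put
$P=K[(t_{j,a})]^*$.
The resulting copies of $\tau$ give a homomorphism
$R^{\otimes J}\to(R'\otimes P)\{\eps\}$.
It is injective on the polynomial subalgebra generated by the copies of the
$y_a$, since the coefficient of $\eps^d$ in the image of a polynomial of degree
$d$ is its leading form in the $t_{j,a}$.
The domain $R^{\otimes J}$ is algebraic over that subalgebra, so every nonzero
ideal has nonzero intersection with it.
Hence our homomorphism is injective.

By~(i), $R'\otimes P$ embeds in $R'\otimes K^\kappa\subseteq(R')^\kappa$.
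Projecting to the factors and truncating, we obtain $\kappa$ homomorphisms
$R^{\otimes J}\to R'\{\eps\}/(\eps^N)$, $N>0$, with no common kernel.
Their targets have dimension $\leq\kappa$.
\end{proof}

\begin{theorem}\label{T.gap}
Let $K$ be perfect, and let $F$ satisfy~\eqref{x.gen}.
Assume $F$ nonconstant, in the sense that the two maps $F(1)\to F(2)$ differ.
If $F$ has a generic family, then $F(I)$ is embeddable if and only if
$\cd{I}\leq\mu$.
If it has none, then $F(I)$ is embeddable if and only if
$\cd{I}\leq2^\kappa$.
\end{theorem}
\begin{proof}
For some $x\in F(1)$ the $x_i$ are all distinct, so embeddability forces
$\cd{I}\leq\mu$.
In view of~\eqref{x.funct} and Lemma~\ref{L.family}, it remains to show that a
generic family makes $F(J)$ embeddable when $\cd{J}=\mu>2^\kappa$.
In this case $K$ is infinite.
Passing to the directed union, we have a faithful action of $F(J)$ on the free
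module $R^{\otimes J}\otimes V$.
If $R^{\otimes J}\subseteq\prod_{\gamma\in\kappa}R_\gamma$ as in
Lemma~\ref{L.arcs}(ii), then $F(J)$ acts faithfully on
$\bigoplus_\gamma R_\gamma\otimes V$, which has dimension $\leq\kappa$.
\end{proof}

Corollary~\ref{C.graded} supplies examples with bound $\mu$.
Part~(i) below, which settles the test case proposed after
\cite[Question~10.4]{B07}, gives one with bound $2^\kappa$.
Part~(ii) shows that the theorem needs $K$ to be perfect: take
$\cd{k}>2^\kappa$ and $\cd{Y}>\cd{k}^\kappa$.

\begin{proposition}
\textup{(i)} Over any field, the algebra presented by an $I$-tuple of commuting
idempotents is embeddable if and only if $\cd{I}\leq2^\kappa$.

\textup{(ii)} Let $K=k(Y)$ be a purely transcendental extension of an infinite
perfect field $k$ of characteristic $p>0$.
Then $K[I]^*$ is embeddable if and only if $\cd{I}\leq\cd{k}^\kappa$.
\end{proposition}
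\begin{proof}
Sufficiency follows in~(i) from~\eqref{x.funct}, and in~(ii) from
Lemma~\ref{L.arcs}(i) over $k$, by extension of scalars.
For necessity, note that a commutative subalgebra $A$ of $\En$ embeds in the
product of its $\kappa$ quotients $A'=A/\mathrm{Ann}(q)$ $(q\in\Omega)$, each of
dimension $\leq\kappa$.
So it suffices to bound the number of possible images in $A'$ of a generator by
$\kappa$ in~(i), and by $\max(\cd{k},\kappa)$ in~(ii).

In~(i), $A'$ has a basis of idempotents.
Every idempotent of $A'$ lies in the algebra generated by finitely many of
these, and so is a Boolean combination of them.
Thus $A'$ has at most $\kappa$ idempotents.

In~(ii), the structure constants of $A'$ with respect to a basis lie in a field
$K_0=k(Y_0)$ with $\cd{Y_0}\leq\kappa$.
The coordinates of a $p^e$th power then lie in $K_0(y^{p^e}\mid y\in Y)$.
The intersection of these fields over all $e$ is $K_0$.
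So the image of each variable has its coordinates in $K_0$.
\end{proof}

\section{If two copies can be amalgamated, so can many.}\label{S.general}

We turn to~\eqref{x.cP}.
Let $B$ be any subalgebra of a $K$-algebra $A$.
We write $A\amalg_BA$ for the coproduct of two copies of $A$ amalgamating $B$,
and $\alpha,\beta$ for its coprojections.
As in \cite[\S\S4 and~10]{B07}, we shall separate copies of $A$ by conjugation,
but the conjugating elements must now commute with $B$.
The following notion says that there are enough of them.

Let $T_n=A\otimes_B\cdots\otimes_BA$, with $n+1$ factors.
If $W$ is an $A$-module and $u_1,\dots,u_n\in\mathrm{End}_B(W)$, we evaluate
elements of $T_n$ at $u=(u_1,\dots,u_n)$ by the rule
\begin{equation}\label{x.eval}
(a_0\otimes\cdots\otimes a_n)(u)=a_0\,u_1\,a_1\cdots u_n\,a_n:\ W\to W.
\end{equation}
The same makes sense for a submonoid $B$ of a monoid $A$ and an $A$-set $W$.
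There $T_n$ is the quotient of $A^{n+1}$ by the equivalence relation generated by
$(\dots,ab,a',\dots)\sim(\dots,a,ba',\dots)$ for $b\in B$.

\begin{definition}
The module or $A$-set $W$ is \emph{separating} if for every $n\geq0$, any two
distinct elements of $T_n$ have distinct values at some
$u\in\mathrm{End}_B(W)^n$.
\end{definition}

For arbitrary $B$ we have no basis of reduced words for the coproduct.
In its place we use the description of a coproduct by noncommutative
differential forms, given for $B$ the base field by Cuntz and
Quillen~\cite{CQ}.

In the $K$-algebra case, $\bigoplus_nT_n$ is a graded algebra, two tensors
being multiplied by multiplying their adjacent end factors.
The element $x=1\otimes1$ commutes with $B$, and
$a_0\otimes\cdots\otimes a_n=a_0xa_1\cdots xa_n$.
Put $U_n=A\otimes_B(A/B)\otimes_B\cdots\otimes_B(A/B)$, with $n$ copies of the
bimodule $A/B$.
Writing $[x,a]=xa-ax$, define
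\[
\delta:U_n\to T_n,\qquad
a_0\otimes\bar a_1\otimes\cdots\otimes\bar a_n\mapsto
a_0[x,a_1]\cdots[x,a_n].
\]
When this product is expanded, every term but $a_0xa_1\cdots xa_n$ either ends
in $x$ or has two adjacent $x$'s.
So the projection $T_n\to U_n$ is a left inverse to $\delta$, and $\delta$ is
injective.

\begin{lemma}[{\rm cf.~\cite{CQ}}]\label{L.forms}
Let $Q$ be the coproduct, amalgamating $B$, of $A$ and further copies of $A$
indexed by a set $I$.
Write $a^{(i)}$ for the $i$th copy of $a\in A$, and put $d_i(a)=a^{(i)}-a$.
Then for $w=(i_1,\dots,i_n)\in I^n$, $n\geq0$, the maps
\[
\varphi_w:U_n\to Q,\qquad
a_0\otimes\bar a_1\otimes\cdots\otimes\bar a_n\mapsto
a_0\,d_{i_1}(a_1)\cdots d_{i_n}(a_n)
\]
are injective, and their images span $Q$.
For each $i$, the map $T_1\to Q$ given by $a\otimes a'\mapsto a\,a'^{(i)}$ is
also injective.
\end{lemma}
\begin{proof}
The $\varphi_w$ are well defined because $d_i$ is a $B$-bimodule map killing
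$B$.
The sum of their images contains $1$ and is closed under left multiplication by
$A$.
It is also closed under left multiplication by $d_i(a)$, since
\[
d_i(a)\,a_0=d_i(aa_0)-a\,d_i(a_0)-d_i(a)\,d_i(a_0).
\]
Hence it is all of $Q$.

Map $Q$ to the completed algebra $\prod_nT_n$ by $a\mapsto a$ and
$a^{(i)}\mapsto(1+x)a(1+x)^{-1}$.
The image of $\varphi_w(z)$ has component $\delta(z)$ in degree $n$.
The image of $a\,a'^{(i)}$, multiplied on the right by $1+x$, has component
$a\otimes a'$ in degree $1$.
Both injectivity statements follow.
\end{proof}

\begin{theorem}\label{T.general}
Let $B$ be a submonoid of a monoid $A$, respectively a subalgebra of a
$K$-algebra $A$.
The following are equivalent.

\textup{(a)} $A\amalg_BA$ is embeddable.

\textup{(b)} The coproduct of $2^\kappa$, respectively $\mu$, copies of $A$
amalgamating $B$ is embeddable.

\textup{(c)} There is a separating $A$-set $W$ of cardinality $\leq\kappa$,
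respectively a separating $A$-module $W$ of dimension $\leq\kappa$.

For $K$-algebras, given $W$ as in \textup{(c)}, the coproduct in \textup{(b)} has
a faithful module whose restriction to $B$ is $\bigoplus_\kappa W$.
\end{theorem}
\begin{proof}
The implication (b)$\implies$(a) holds because the smaller coproduct is a
retract of the larger.
We prove the others first for $K$-algebras.

(c)$\implies$(b).
Put $C=\mathrm{End}_B(W)$.
For each finite subset of a basis of $W$, the restrictions of members of $C$ to
that subset form a space of dimension $\leq\kappa$.
So there is a set $C_0\subseteq C$ of cardinality $\leq\kappa$ whose span
realizes all these restrictions.
The effect of~\eqref{x.eval} on a given vector involves only finitely many
values of each $u_k$, and is multilinear in the $u_k$.
Hence each nonzero element of $T_n$ has a nonzero value at some $u\in C_0^n$.

Let $(\xi_i)_{i\in I}$ be a linearly independent family of $\mu$ elements of
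$K^\kappa$, and let $Q$ be as in Lemma~\ref{L.forms}.
Given $n\geq0$, $u\in C_0^n$ and $\gamma\in\kappa^n$, let $N_i$ be the matrix,
with rows and columns indexed by $0,\dots,n$, whose $(k-1,k)$ entry is
$\xi_i(\gamma_k)u_k$ for $1\leq k\leq n$ and whose other entries are zero.
Let $A$ act diagonally on $W^{n+1}$, and let $a^{(i)}$ act as
$(1+N_i)\,a\,(1+N_i)^{-1}$.
Since $N_i$ commutes with $B$, this makes $W^{n+1}$ a $Q$-module.
On it, $d_i(a)$ acts as $[N_i,a](1+N_i)^{-1}$, a strictly upper triangular
matrix with $(k-1,k)$ entry $\xi_i(\gamma_k)[u_k,a]$.

We claim that the direct sum of these modules, over all $n$, $u$, $\gamma$, is
faithful.
Write a nonzero $z\in Q$ as a finite sum $\sum_w\varphi_w(z_w)$, and let $n$ be
the least length of a $w$ with $z_w\neq0$.
On $W^{n+1}$ the longer terms act as zero, and the $(0,n)$ entry of $z$ is
\[
\sum_{w=(i_1,\dots,i_n)}
\xi_{i_1}(\gamma_1)\cdots\xi_{i_n}(\gamma_n)\ \delta(z_w)(u).
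\]
As $\delta$ is injective, we can choose $u$ so that some $\delta(z_w)(u)$ is
nonzero.
The scalar coefficients are linearly independent functions of $\gamma$, so the
sum is then nonzero for some $\gamma$.
This proves~(b) and the last assertion.

(a)$\implies$(c).
Take a faithful $A\amalg_BA$-module of dimension $\leq\kappa$, and let
$W_\alpha$, $W_\beta$ be the two resulting $A$-modules.
Put $W=W_\alpha\oplus W_\beta$, and let $\sigma\in\mathrm{End}_B(W)$ interchange
the summands.
With $d=\beta-\alpha$, we have $[\sigma,a](v,v')=(d(a)v',-d(a)v)$.

For $H\subseteq\{1,\dots,n\}$ having $m$ elements, define $\delta_H:U_m\to T_n$
as we defined $\delta$, but following $a_0$ by $n$ factors: the commutators
$[x,a_1],\dots,[x,a_m]$ in the positions belonging to $H$, and $x$ in the other
positions.
Applying $xa=ax+[x,a]$ from right to left, we can write any $y\in T_n$ as
$\sum_H\delta_H(z_H)$.
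If $y\neq0$, choose $H$ minimal with $z_H\neq0$.
Put $u_k=\sigma$ for $k\in H$ and $u_k=1$ otherwise.
The terms indexed by sets not contained in $H$ vanish at $u$, so
$y(u)=\delta_H(z_H)(u)$.
One block of this operator is, up to sign, the action of the image of $z_H$ in
$A\amalg_BA$ under the map of Lemma~\ref{L.forms}.
That image is nonzero, so $y(u)\neq0$.

Now let $A$ be a monoid, and take $K=\mathbb{F}_2$.
A monoid is embeddable if and only if its algebra over $K$ is.
Here ``if'' holds because $\cd{V}=\kappa$, and ``only if'' because the monoid
algebra of $\Se$ embeds in $\En$ \cite[Lemma~4.6(i)]{B07}.
Passage to monoid algebras commutes with amalgamated coproducts and with the
formation of $T_n$.
So it suffices to compare the two versions of~(c).
A separating module is, as an $A$-set, separating.
Conversely, let $W$ be a separating $A$-set.
Finitely many distinct elements of $T_n$ can be separated simultaneously on some
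power $W^m$, by devoting one coordinate to each pair of them.
That is, there are $u\in\mathrm{End}_B(W^m)^n$ and a point of $W^m$ at which
their values at $u$ all differ.
Hence the module with basis $\bigsqcup_mW^m$ is separating.
\end{proof}

The number of copies in~(b) cannot be increased unless $\alpha=\beta$, since an
element with $\alpha(a)\neq\beta(a)$ has distinct images in all the copies.
The theorem includes the case of groups, whose amalgamated coproducts are the
same whether formed as groups or as monoids.

\section{Amalgamating a subalgebra of $\En$.}\label{S.End}

Let $B$ be a subalgebra of $E=\En$, and let $C=\mathrm{End}_B(V)$ be its
centralizer.
Call a subspace of $V^m$ \emph{definable over $B$} if it is the projection to the
first $m$ coordinates of the kernel of a map $V^{m+r}\to V^s$ given by a finite
matrix over $B$.
These are the pp-definable subgroups, or finite matrix subgroups, of module
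theory.
Each is a $C$-submodule of $V^m$, and the relevant condition is the converse:
\begin{equation}\label{x.def}
\text{For every $m>0$, every $C$-submodule of $V^m$ is definable over $B$.}
\end{equation}
Connections between matrix subgroups and the injectivity of maps
like~\eqref{x.eval} for $n=1$ are familiar from the theory of strict
Mittag-Leffler modules; see~\cite{AH}.

\begin{lemma}\label{L.def}
For $A=E$, the following are equivalent: \textup{(i)}~condition~\eqref{x.def};
\textup{(ii)}~every nonzero element of $T_1$ has a nonzero value at some $u\in C$;
\textup{(iii)}~$V$ is separating.
\end{lemma}
\begin{proof}
Given $y=\sum_{j=1}^mf_j\otimes g_j\in T_1$, regard $f=(f_j)$ as a map
$V^m\to V$ and $g=(g_j)$ as a map $V\to V^m$.
The standard criterion for vanishing in a tensor product
\cite[Ch.~I, \S2.11]{Bo} says that $y=0$ if and only if there are a column
$\tilde g\in E^{m+r}$ extending $g$, an $s\times(m+r)$ matrix $b$ over $B$, and a
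row $h\in E^s$, such that $b\tilde g=0$ and $(f,0)=hb$.
For given $b$, linear algebra shows that $\tilde g$ exists just when $g(V)$ lies
in the projection $Z$ of $\ker b$, and that $h$ exists just when $f(Z)=0$.
Thus $y=0$ if and only if some definable subspace lies between $g(V)$ and
$\ker f$.

On the other hand, $y(u)=0$ for all $u\in C$ if and only if some $C$-submodule
lies between $g(V)$ and $\ker f$.
So (i) implies~(ii).
For the converse, given a $C$-submodule $Z$ of $V^m$, choose $f$ and $g$ with
$g(V)=Z=\ker f$.

Clearly (iii) implies~(ii).
Assume~(ii), and let $y\in T_n$, $n>1$, have all its values zero.
Write $y=pq$, with $p$ a row of length $m$ over $T_1$ and $q$ a column over
$T_{n-1}$.
Then $p(u)q(u')=0$ for all $u\in C$ and $u'\in C^{n-1}$.
Let $e\in M_m(E)$ be a projection of $V^m$ onto $\bigcap_u\ker p(u)$.
All values of $pe$ and of $(1-e)q$ are zero.
Hence $pe=0$ by~(ii), and $(1-e)q=0$ by induction on $n$.
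So $y=(pe)q+p((1-e)q)=0$.
\end{proof}

For countable $\Omega$ no other module can do better, because of the following
standard fact.

\begin{lemma}\label{L.modules}
If $\Omega$ is countable, every $E$-module $W$ of countable dimension is a direct
sum of copies of $V$.
\end{lemma}
\begin{proof}
Let $E_0$ be the ideal of maps of finite rank.
For infinite $X\subseteq\Omega$, the coordinate projection $e_X$ generates $E$ as
a two-sided ideal, and so is nonzero on every nonzero module.
If $W/E_0W\neq0$, an uncountable family of infinite sets $X$ with finite pairwise
intersections therefore gives uncountably many nonzero orthogonal idempotents on
this countable-dimensional space, which is impossible.
So $W=E_0W$.
As a left module, $E_0$ is a sum of copies of the simple module $V$, and hence so
is $W$.
\end{proof}

\begin{theorem}\label{T.End}
\textup{(i)} If~\eqref{x.def} holds, then $E$ contains a coproduct of $\mu$
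copies of itself amalgamating $B$.
If also $V\cong\bigoplus_\kappa V$ as $B$-modules, the embedding can be made over
$B$.

\textup{(ii)} Let $\Omega$ be countable.
Then $E\amalg_BE$ embeds in $E$ if and only if~\eqref{x.def} holds.
It embeds over $B$ if and only if~\eqref{x.def} holds and either $C=K$ or
$V\cong\bigoplus_\omega V$ as $B$-modules.
\end{theorem}
\begin{proof}
Part~(i) follows from Lemma~\ref{L.def} and Theorem~\ref{T.general}.

Let $\Omega$ be countable and $E\amalg_BE$ embeddable.
By Theorem~\ref{T.general} and Lemma~\ref{L.modules}, some direct sum $W$ of
copies of $V$ is separating.
A $B$-endomorphism $u$ of $W$ is a matrix with entries $u_{rs}\in C$, and for
$y\in T_1$ the entries of $y(u)$ are the $y(u_{rs})$.
So condition~(ii) of Lemma~\ref{L.def} holds, and with it~\eqref{x.def}.

Now assume~\eqref{x.def}.
If $C=K$, all values of $1\otimes a-a\otimes1$ vanish, so this element is zero for
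every $a\in E$.
Then $\alpha=\beta$, and the coproduct is $E$ itself.
If $V\cong\bigoplus_\omega V$, part~(i) applies.

Conversely, suppose $E\amalg_BE$ is embedded in $E$ over $B$.
Through each of $\alpha$ and $\beta$, the space $V$ becomes a direct sum of copies
of the natural $E$-module.
If either sum is infinite, then $V\cong\bigoplus_\omega V$ over $B$.
Suppose both are finite, so that $\alpha$ and $\beta$ preserve finiteness of rank,
and suppose there is some $c\in C\setminus K$.
Choose $a$ of finite rank with $[c,a]\neq0$, and then $f\in E$ such that
$e=f[c,a]$ is a nonzero idempotent.
The element $z=\alpha(f)(\beta(a)-\alpha(a))$ has finite rank, so it is algebraic
over $K$.
But the homomorphism $E\amalg_BE\to E[[t]]$ given by $\alpha(g)\mapsto g$ and
$\beta(g)\mapsto(1+tc)g(1+tc)^{-1}$ sends $z^k$ $(k\geq1)$ to a series with lowest
term $et^k$.
So the powers of $z$ are linearly independent, a contradiction.
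Hence $C=K$.
\end{proof}

\begin{corollary}\label{C.div}
Suppose $B$ is a division algebra or, more generally, that $B$ is right Noetherian
and $V$ is a free $B$-module.
Then $\En$ contains a coproduct of $\mu$ copies of itself amalgamating $B$.
If $V$ is free of rank $\kappa$, the embedding can be made over $B$.
For countable $\Omega$ and $B$ a division algebra, it can be made over $B$ only if
$\dim_BV$ is infinite.
\end{corollary}
\begin{proof}
Write $V=\bigoplus_\nu B$.
The algebra $C$ contains the coordinate projections, the coordinate permutations
and the right multiplications by $B$.
So a $C$-submodule of $V^m$ has the form $\bigoplus_\nu Z_0$, with $Z_0$ a right
submodule of $B^m$.
If the columns of an $m\times r$ matrix $b$ generate $Z_0$, then this submodule is
$bV^r$, which is definable.
Now apply Theorem~\ref{T.End}.
For the last sentence, note that if $\dim_BV$ is finite, then $B\neq K$, and $C$,
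a matrix algebra over $B^{\mathrm{op}}$, is not $K$.
\end{proof}

Some hypothesis on $B$ is needed.
Let $\Omega$ be countable and $B=K+E_0$, with $E_0$ as above.
Then $C=K$, so~\eqref{x.def} would force $\alpha=\beta$.
But $E\amalg_BE$ maps onto $(E/E_0)\amalg_K(E/E_0)$, where the coprojections
differ.
So $E\amalg_BE$ has no embedding in $E$.

\section{Amalgamating a subgroup of $\Sym$.}\label{S.Sym}

For groups, a direct construction gives better control of the action of $B$.
Put $S=\Sym$, and write $X^{[m]}$ for the set of $m$-tuples of distinct elements
of a set $X$.

\begin{lemma}\label{L.closed}
Let $A$ be a group of permutations of a set $X$ of cardinality $\kappa$, and $B$ a
subgroup that is closed in $A$.
Let $\Lambda$ be an infinite set of positive integers, and
$Y=\bigsqcup_{m\in\Lambda}X^{[m]}$.
Then the coproduct of $2^\kappa$ copies of $A$ amalgamating $B$ has a faithful
action on $Y\times\kappa$ in which $b(y,z)=(by,z)$ for $b\in B$.
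\end{lemma}
\begin{proof}
By~\eqref{x.funct}, there are permutations $t(i,O)$ of $\kappa$, indexed by
$i\in2^\kappa$ and the $B$-orbits $O$ in $Y$, that freely generate a free group.
Let the $i$th copy of $A$ act by
\[
g^{(i)}(y,z)=\bigl(gy,\ t(i,Bgy)\,t(i,By)^{-1}z\bigr).
\]
These actions agree on $B$, which acts faithfully and as stated.

An element of the coproduct not in $B$ has the form
$g_n^{(i_n)}\cdots g_1^{(i_1)}$, with $n\geq1$, all $g_k\notin B$, and
$i_k\neq i_{k+1}$.
As $B$ is closed, each $g_k$ has a finite set $X_k$ on which it agrees with no
member of $B$.
Choose $y_0\in Y$ whose entries include all the sets
$(g_{k-1}\cdots g_1)^{-1}X_k$, and put $y_k=g_k\cdots g_1y_0$.
Then $By_k\neq By_{k-1}$.
Our element acts on the second coordinate of $(y_0,z)$ by
\[
t(i_n,By_n)\,t(i_n,By_{n-1})^{-1}\cdots t(i_1,By_1)\,t(i_1,By_0)^{-1}.
\]
This is a nonempty reduced word, so it moves some $z$.
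\end{proof}

We shall use two results of Dixon, Neumann and Thomas~\cite{DNT}.
First, a subgroup of index $\leq\kappa$ in $S$ contains the pointwise stabilizer
of a set of cardinality $<\kappa$.
Second, when $\Omega$ is countable, such a subgroup lies between the pointwise and
setwise stabilizers of a finite set.
In that case, therefore, every countable transitive $S$-set has the form
$\Omega^{[n]}/H$, with $H$ a group of permutations of the $n$ places.

\begin{theorem}\label{T.closed}
For a subgroup $B$ of a group $A$, the conditions of Theorem~\ref{T.general} hold
if and only if $A$ has a faithful action on a set of cardinality $\kappa$ in whose
function topology $B$ is closed in $A$.

In particular, $S$ contains a coproduct of $2^\kappa$ copies of itself
amalgamating any closed subgroup.
If $\kappa^{<\kappa}=\kappa$, then $S\amalg_BS$ embeds in $S$ if and only if $B$
contains every permutation that agrees on each set of cardinality $<\kappa$ with
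some member of $B$.
For countable $\Omega$, this says that $B$ is closed.
\end{theorem}
\begin{proof}
Lemma~\ref{L.closed} gives sufficiency in the first assertion.
Conversely, take a faithful action of $A\amalg_BA$ on a set of cardinality
$\kappa$, and let $A$ act on two copies of this set, through $\alpha$ and $\beta$.
Then $B=\{g\mid\alpha(g)=\beta(g)\}$ is closed.

Now let $A=S$ and $\kappa^{<\kappa}=\kappa$.
If $B$ has the stated property, it is closed for the action on the set of
sequences in $\Omega$ of length $<\kappa$.
Conversely, let $X$ be any $S$-set of cardinality $\kappa$.
By the first result quoted, the effect of $g\in S$ on a finite subset of $X$ is
determined by its effect on some subset of $\Omega$ of cardinality $<\kappa$.
So if $B$ is closed for $X$, it has the stated property.
\end{proof}

For an embedding over $B$, the $B$-set $\Omega$ must in addition have room for its
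own tuples.

\begin{theorem}\label{T.over}
Let $\Omega$ be countable, and $B$ a proper subgroup of $S$.
The following are equivalent.

\textup{(a)} $S\amalg_BS$ embeds in $S$ over $B$.

\textup{(b)} The coproduct of $2^{\aleph_0}$ copies of $S$ amalgamating $B$ embeds
in $S$ over $B$.

\textup{(c)} $B$ is closed, and for some $N\geq2$ there is a $B$-equivariant
injection $\Omega^{[N]}\to\Omega$.
\end{theorem}
\begin{proof}
Write $X\preceq X'$ if there is a $B$-equivariant injection $X\to X'$.
Clearly (b) implies~(a).

(c)$\implies$(b).
The set $\Lambda=\{m>N\mid\Omega^{[m]}\preceq\Omega\}$ is infinite, because
$\Omega^{[ab]}\preceq(\Omega^{[a]})^{[b]}$.
Let $m\in\Lambda$ and $X=\Omega^{[m]}$.
Each list $\pi_2,\dots,\pi_N$ of distinct nonidentity permutations of the $m$
places gives an equivariant injection $y\mapsto(y,y\pi_2,\dots,y\pi_N)$ of $X$
into $X^{[N]}$.
There are at least two such lists, and different lists give disjoint images.
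Hence if $X\times r\preceq\Omega$, then
\[
X\times2r\ \preceq\ X^{[N]}\times r\ \preceq\ (X\times r)^{[N]}\ \preceq\
\Omega^{[N]}\ \preceq\ \Omega .
\]
So every isomorphism type of $B$-orbit occurring in $X$ occurs infinitely often in
$\Omega$.
With $Y=\bigsqcup_{m\in\Lambda}\Omega^{[m]}$, it follows that
$\Omega\cong\Omega\sqcup(Y\times\omega)$ as $B$-sets.
Let every copy of $S$ act naturally on the first summand, and use
Lemma~\ref{L.closed} on the second.

(a)$\implies$(c).
By Theorem~\ref{T.closed}, $B$ is closed.
We may assume $B\neq1$, since otherwise (c) is clear.
The embedding gives two actions $\alpha,\beta$ of $S$ on $\Omega$, both extending
the given action of $B$.
We first show that one of them has an orbit $\Omega^{[n]}/H$ with $n\geq2$.

If not, each action is a union of fixed points and copies of the natural $S$-set.
Let $\tau$ be a transposition of two points in the same $B$-orbit.
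Then each of $\alpha(\tau)$, $\beta(\tau)$ preserves every $B$-orbit, and acts on
it trivially or as a transposition.
So $(\alpha(\tau)\beta(\tau))^6=1$.
In $S\amalg_BS$ this forces $\tau\in B$, whence $\alpha(\tau)=\beta(\tau)=\tau$.
Each action therefore contains exactly one copy of the natural $S$-set.
But then $\alpha$ and $\beta$ send all transpositions to transpositions, and the
same argument puts all transpositions in $B$.
As $B$ is closed, $B=S$, contrary to hypothesis.

Fix such $n$ and $H$, and put $\Phi(X)=X^{[n]}/H$.
This construction is functorial for injections, and $\Phi(\Omega)\preceq\Omega$.
So $\Phi^k(\Omega)\preceq\Omega$ for all $k$, and it suffices to find an $S$-orbit
of the form $\Omega^{[N]}$, $N\geq2$, in some $\Phi^k(\Omega)$.

Take $\Delta\subseteq\Omega$ with $n+3$ elements, and put $G=\mathrm{Sym}(\Delta)$
and $X_k=\Phi^k(\Delta)$.
Since $X_{k+1}$ maps equivariantly onto the set of $n$-element subsets of $X_k$,
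the group $G$ acts faithfully on each $X_k$, and the sizes of the $X_k$ increase
strictly.
So for all $k$ from some $k_0\geq1$ on, $X_k$ has more than $n$ orbits.
Among the stabilizers of points of these $X_k$, let $L$ have least order; say it is
the stabilizer of $y_1\in X_k$.
If $y_1,\dots,y_n$ lie in distinct orbits, then the stabilizer of the class of
$(y_1,\dots,y_n)$ is the intersection of their stabilizers.
Choosing the set of orbits of $y_2,\dots,y_n$ in two different ways, we get points
$z,z'\in X_{k+1}$ in distinct orbits, and by minimality both have stabilizer $L$.
Applying the same observation to a tuple beginning $z,gz'$, we get
$L\cap gLg^{-1}=L$ for all $g\in G$.
Thus $L$ is normal.
If $L\neq1$, then $L$ has index $\leq2$.
By minimality, so does every stabilizer in $X_{k_0}$, and the alternating group
acts trivially on $X_{k_0}$, which is false.
So $L=1$.

Finally, regard $y_1$ as a point of $\Phi^k(\Omega)$, and let
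$\Delta'\subseteq\Delta$ be the set of the $N\geq n$ points of $\Omega$ that appear
in it.
An element of $S$ fixing $y_1$ preserves $\Delta'$, and since $L=1$ it fixes
$\Delta'$ pointwise.
So the orbit of $y_1$ is isomorphic to $\Omega^{[N]}$.
\end{proof}

Thus, for countable $\Omega$, three kinds of behavior occur.
If $B$ acts freely with infinitely many orbits, the coproduct embeds over $B$.
If $B$ is a proper closed subgroup with finitely many orbits, such as the
stabilizer of a point, then the coproduct embeds, but not over $B$
(cf.~\cite{B09}); for we saw above that (c) forces infinitely many orbits.
If $B$ is the group of permutations of finite support, the coproduct does not embed
at all.

\section{Amalgamating a group of units of $\Se$.}\label{S.Self}

One might expect closedness of $B\subseteq\Sym$ to suffice for $M=\Se$ as well.
The noninvertible maps in fact impose a much stronger condition.

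\begin{theorem}\label{T.Self}
Let $B$ be a subgroup of $\Sym$.
If the stabilizer $B_q$ of each $q\in\Omega$ is compact, for instance if $B$ is
finite or acts freely, then $M$ contains a coproduct of $2^\kappa$ copies of itself
amalgamating $B$.
Conversely, if $\Omega$ is countable and $M\amalg_BM$ embeds in $M$, then every
$B_q$ is compact.
\end{theorem}
\begin{proof}
Suppose the stabilizers are compact.
Let $W_m$ be the set of finite subsets of $\Omega^m$, on which $M$ acts by taking
images.
We show that $W=\bigsqcup_{m>0}W_m$ is separating.
So suppose $f_0\otimes\cdots\otimes f_n$ and $f'_0\otimes\cdots\otimes f'_n$ have
the same values.
We claim that for each $v\in\Omega^m$ there are $b_1,\dots,b_n\in B$ such that,
with $b_0=b_{n+1}=1$,
\begin{equation}\label{x.local}
b_kf_kv=f'_kb_{k+1}v\qquad(0\leq k\leq n).
\end{equation}

If $x\in W_m$ is nonempty, its stabilizer $B_x$ has a subgroup of finite index
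fixing a point of $\Omega$, and so has finite orbits on $\Omega^m$.
We may therefore define nonempty members of $W_m$, by downward recursion, by
\[
y_n=\{v\},\qquad x_k=f_ky_k,\qquad y_{k-1}=B_{x_k}v .
\]
For $1\leq k\leq n$, let $u_k$ send $bx_k$ to $by_{k-1}$ for $b\in B$, send the rest
of $W_m$ to $\emptyset$, and fix the rest of $W$.
This is a well defined $B$-endomorphism.
Put $y'_n=\{v\}$, $x'_k=f'_ky'_k$ and $y'_{k-1}=u_kx'_k$.
By hypothesis $x'_0=x_0\neq\emptyset$.
Since all our maps fix $\emptyset$, no $y'_{k-1}$ is empty.
So $x'_k\in Bx_k$, and
\[
y'_{k-1}=\{bv\mid b\in B,\ bx_k=x'_k\}\qquad(1\leq k\leq n).
\]
Start with $b_0=1$, and suppose we have found $b_k$ with $b_kx_k=x'_k$.
Since $v\in y_k$, we have $b_kf_kv\in x'_k=f'_ky'_k$.
For $k<n$ this provides $b_{k+1}$ satisfying~\eqref{x.local} and
$b_{k+1}x_{k+1}=x'_{k+1}$.
For $k=n$ it gives~\eqref{x.local} with $b_{n+1}=1$.
The claim follows.

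The solution sets of~\eqref{x.local} in $B^n$ are closed, and as $v$ varies they
have the finite intersection property.
The one belonging to a single point $v=q$ is compact.
Indeed, $b_nf_nq=f'_nq$ confines $b_n$ to one coset of a point stabilizer.
Then $b_nq$ takes finitely many values, which confines $b_{n-1}$ to finitely many
such cosets, and so on.
Hence some $(b_1,\dots,b_n)$ satisfies $b_kf_k=f'_kb_{k+1}$ for all $k$, and the two
tensors are equal.
Theorem~\ref{T.general} now gives the first assertion.

For the converse we use the theorem of Elliott, Jonu\v{s}as, Mesyan, Mitchell,
Morayne and P\'eresse~\cite{E} that for countable $\Omega$, every homomorphism from
$M$ to a second countable topological monoid is continuous.
So the maps $\alpha,\beta:M\to M$ given by an embedding are continuous.
Let $c$ be the constant map with value $q$.
By the last assertion of Lemma~\ref{L.forms}, applied to monoid algebras,
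$\alpha(f')\beta(c)=\alpha(f)\beta(c)$ if and only if $f'\otimes c=f\otimes c$,
that is, if and only if $f'\in fB_q$.
Hence every set $fB_q$ is closed in $M$; in particular, so is $B_q$.

Suppose an orbit $B_qp$ were infinite.
Let $f$ take one value at $p$ and a second value everywhere else.
Then the closure of $fB_q$ would contain a constant map, while $fB_q$ does not.
So $B_q$ is a closed subset of the product of the finite sets $B_qp$
$(p\in\Omega)$, and is compact.
\end{proof}

\section{Coproducts in subvarieties, and some questions.}\label{S.var}

For coproducts in a subvariety $\V$, statement~\eqref{x.funct} covers the algebras
$A$ of size $\leq\kappa$.
In view of~\eqref{x.cP}, one might hope that it is enough for $A$ to be embeddable
\cite[Question~4.3]{B07}.
This fails at the next cardinal.
The obstruction is of the kind found by McKenzie~\cite{M}: a relation between
$x_i$ and $y_j$ that holds exactly when $i\neq j$.
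We arrange that this relation first appears in the coproduct.

\begin{proposition}
For groups, for monoids, and for $K$-algebras, there are a subvariety $\V$ and an
embeddable $A\in\V$, of cardinality \textup{(}respectively dimension\textup{)}
$\kappa^+$, such that the coproduct in $\V$ of two copies of $A$ is not embeddable.
\end{proposition}
\begin{proof}
\emph{Groups and monoids.}
Let $\V$ consist of the groups of nilpotency class $\leq3$ and exponent dividing
$9$.
This is also a variety of monoids, so one example will serve for both.
Let $H(I)$ be the group of triples $(a,b,c)$ of finitely supported
$\mathbb{Z}/9$-valued functions on $I$, $I$ and $I\times I$, with
\[
(a,b,c)(a',b',c')=(a+a',\ b+b',\ c+c'+3a\otimes b').
\]
Under summation over fibers, $H$ is a finitary functor to $\V$.
Take $I=\kappa^+$, so that $H(I)$ is embeddable by~\eqref{x.funct}.
Let $A_0$ be the subgroup on which all $c(i,i)$ are divisible by $3$, and let
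$A=A_0\times\langle s\rangle$, with $s$ of order $3$.
Writing $e_i$, $e_{ij}$ for the standard basis vectors, put $x_i=(e_i,0,0)$ and
$y_j=(0,e_j,0)$.
The group commutator $[x_i,y_j]=(0,0,3e_{ij})$ is a cube in $A_0$ when $i\neq j$.

In the coproduct, take $x_i$, $y_j$ from the first copy of $A$ and $s$ from the
second.
In class $\leq3$ we have $[z^3,s]=[z,s]^3[z,s,z]^3$ and
$[z,s^3]=[z,s]^3[z,s,s]^3$, and triple commutators are multiplicative in each
argument.
Since $s^3=1$, it follows that $s$ commutes with every cube.
So $[[x_i,y_j],s]=1$ for $i\neq j$.

On the other hand, $\V$ contains the group of upper unitriangular $4\times4$
matrices over $\mathbb{F}_3$.
Fix $i$, and map the first copy of $A$ to this group by killing $s$ and sending
$(a,b,c)$ to $1+a(i)E_{12}+b(i)E_{23}+(c(i,i)/3)E_{13}$.
Map the second copy by killing $A_0$ and sending $s$ to $1+E_{34}$.
This shows that $[[x_i,y_i],s]\neq1$.
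Hence the solution sets
$\{g\mid[[x_i,g],s]=1\text{ for all }i>\gamma\}$ $(\gamma<\kappa^+)$ increase
strictly.
By \cite[Theorem~5.4]{B07}, an embeddable group has no well-ordered chain of more
than $\kappa$ solution sets of systems of equations in one variable.

\emph{$K$-algebras.}
Let $\V$ be defined by the identity $[a,b][c,d]=0$, where $[a,b]=ab-ba$.
Let $H(I)$ have generators $x_i,y_i,u_{ij},v_{ij}$, with all products of three
generators zero, and with $x_iy_j=[u_{ij},v_{ij}]$ for all $i,j\in I$.
Again take $I=\kappa^+$; then $H(I)$ lies in $\V$ and is embeddable.
Let $A$ be the subalgebra generated by all the generators except the $u_{ii}$ and
$v_{ii}$.
A linear combination of the quadratic relations that does not involve these
elements uses only relations with $i\neq j$.
So those relations, with the cubic ones, present $A$.

In the coproduct, take $x_i$, $y_j$ from the first copy of $A$ and
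$w=[x_0,y_0]\neq0$ from the second.
For $i\neq j$, the identity of $\V$ gives $x_iy_jw=0$.
For fixed $i$, map the coproduct to $K[\eps]/(\eps^3)\otimes A\in\V$ as follows.
In the first copy, send $x_i$ and $y_i$ to $\eps\otimes1$ and the other generators
to $0$; on the second copy use $a\mapsto1\otimes a$.
Then $x_iy_iw$ goes to $\eps^2\otimes w\neq0$.
In any faithful module we can therefore choose vectors $z_j$ with
$x_jy_jwz_j\neq0$.
Applying the $x_i$ shows that the $\kappa^+$ vectors $y_jwz_j$ are linearly
independent.
\end{proof}

We close with the points at which our results are incomplete.
Theorem~\ref{T.graded} allows generators with several subscripts, but the proof of
Lemma~\ref{L.family} does not.

\begin{question}
Let $K$ be perfect, and $F$ a finitary functor to $K$-algebras with
$\dim F(\aleph_0)\leq\kappa$.
If $F((2^\kappa)^+)$ is embeddable, must $F(\mu)$ be?
\end{question}

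For general submonoids of $\Se$, the only criterion we have is
Theorem~\ref{T.general}(c), which asks for the existence of a suitable action.

\begin{question}
Can that criterion be expressed directly in terms of the action of $B$ on
$\Omega$?
When does $\Se\amalg_B\Se$ embed in $\Se$ over $B$?
What are the analogs of Theorems~\ref{T.End}\textup{(ii)} and~\ref{T.over} for
uncountable $\Omega$?
\end{question}

\end{document}
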